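\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\title{A short proof of the K\"unneth theorem for the cyclic homology of $A_\infty$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bee}{\mathfrak{b}}
\newcommand{\Bee}{\mathfrak{B}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Muk}{\mathrm{Muk}}
\newcommand{\hres}{\mathrm{hres}}

\begin{document}

\maketitle

\begin{abstract}
The negative cyclic homology of a finite-dimensional $\mathbb{Z}/2\mathbb{Z}$-graded $A_\infty$ algebra comes with a $u$-connection and a higher residue pairing. Azubuike proved that, for smooth Calabi--Yau algebras, shuffles and cyclic shuffles define a K\"unneth quasi-isomorphism which respects both. We give a short proof of this theorem. We show that the $A_\infty$ tensor product commutes strictly with twisting by Maurer--Cartan elements. After a universal twist, each required identity need only be checked on Hochschild chains of length zero, where it takes a few lines.
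\end{abstract}

\tableofcontents

\section{Introduction}

Barannikov's semi-infinite Hodge structures \cite{Ba} are the means by which homological mirror symmetry is compared with its enumerative predictions. On the categorical side they live on negative cyclic homology \cite{KS, KKP, She}. For a single algebra the data are a connection in the variable $u$ and a higher residue pairing, which together form an EP-structure.

Products of spaces correspond to tensor products of algebras, so one wants this structure to be multiplicative. For the $A_\infty$ tensor product $A\otimes_\infty B$, this is the main result of Azubuike \cite[Theorem 1]{Az}. We prove it in the following form.

\begin{theorem}\label{thm:intro}
Let $A$ and $B$ be finite-dimensional, strictly unital, $\mathbb{Z}/2\mathbb{Z}$-graded $A_\infty$ algebras over a field $\Bbbk$ of characteristic zero. The shuffle map $k$ and the cyclic shuffle map $K$ of Definition \ref{def:kK} give a chain map
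\[
\kappa=k+uK: CC_*^-(A)\otimes_{\Bbbk[[u]]}CC_*^-(B)\longrightarrow CC_*^-(A\otimes_\infty B)
\]
with the following properties.

(a) If $A$ or $B$ is smooth, then $\kappa$ is a quasi-isomorphism. {\rm [= Proposition \ref{prop:cyc}]}

(b) $\kappa$ preserves the higher residue pairings on chains, and commutes with $u^2\nabla_{d/du}$ up to a $\Bbbk[[u]]$-linear homotopy. For smooth, weak Calabi--Yau algebras with Hodge-to-de Rham degeneration, it therefore induces an isomorphism of EP-structures. {\rm [= Theorem \ref{thm:main}]}
\end{theorem}

The Calabi--Yau and degeneration conditions in the last sentence are the ones under which negative cyclic homology is an EP-structure. The other assertions do not use them.

For associative algebras the map $\kappa$ is classical \cite[Sections 4.2--4.3]{Lo}. Shklyarov \cite{Shk} proved its compatibility with the connections for dg algebras, by expanding an explicit homotopy on chains of arbitrary length. The proof in \cite{Az} extends that computation, and the one showing that $\kappa$ is a chain map, to $A_\infty$ algebras; these fill its two appendices. For the pairing, it classifies the trees contributing to an operation with two general inputs and computes their signs.

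We replace these computations with two observations. First, all Hochschild chains of $A$ occur as coefficients of one universal cycle $[a]$, which comes from a chain of \emph{length zero} in a twisted algebra $A^x$ (Lemma \ref{lem:universal}). Second, twisting commutes strictly with $\otimes_\infty$ (Theorem \ref{thm:twist}). The whole K\"unneth map is then the two-term formula
\[
\kappa([a]\otimes[b])=[ab]+u[1,b,a],
\]
and the identities we need involve only $\emm_1,\dots,\emm_4$. The proof of the second observation uses neither the list of trees in the tensor product nor the values of their signs.

Several ingredients come from earlier work. Computing on the Hochschild complex with a universal cochain and a trace is Quillen's method \cite{Qu}; see also \cite{KS}. The twisting procedure is standard \cite{DSV}. The map which inserts a Maurer--Cartan element into a chain appears in \cite{BGNT} and in \cite[Section 3]{Shk}, where it is also seen to commute with shuffles. Amorim \cite[Theorem 1.3]{Am} proved that twisting commutes with $\otimes_\infty$ up to quasi-isomorphism. The cases $n\le 1$ and $n=2$ of Theorem \ref{thm:twist} correspond to his commuting subalgebra relations and to their extension in \cite[Section 3.2]{Az}; we do not use these results. Our homotopy for the connection is that of \cite{Shk, Az} with its terms collected, and we use the same two filtrations as \cite{Az} for part (a).

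\subsection{Notation and conventions}

We use the sign conventions of \cite{AT, Az}. The parity of $a$ is $|a|$, and $|a|'=|a|-1$. A cochain $\phi$ is a sequence of maps $\phi_n:A[1]^{\otimes n}\to A[1]$, $n\ge0$; it is \emph{reduced} if it vanishes whenever an input is the unit. A sum containing $a^{(1)},a^{(2)},\dots$ runs over all ways to cut a word $a$ into consecutive, possibly empty, segments. In such a sum, $\pm$ is the Koszul sign for shifted degrees. For example,
\[
\phi\circ\psi\,(a)=\sum\pm\,\phi\big(a^{(1)},\psi(a^{(2)}),a^{(3)}\big).
\]
An $A_\infty$ structure is an odd cochain $\emm$ with $\emm_0=0$ and $\emm\circ\emm=0$. We write $vw=(-1)^{|v|}\emm_2(v,w)$. All our algebras have a strict unit, meaning that $1v=v=v1$ and that $\emm_n(\dots,1,\dots)=0$ for $n\ne2$. We ignore the zero algebra, for which the theorem is trivial.

\section{Hochschild invariants of A-infinity algebras}

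In this section $A$ is finite-dimensional. Its reduced Hochschild complex is $C_*(A)=\bigoplus_{n\geq0} A\otimes(A/\Bbbk1)[1]^{\otimes n}$. A chain $\bfa=a_0|a_1,\dots,a_n=a_0|a$ has length $n$ and parity $|\bfa|=|a_0|+|a|'$, where $|a|'=\sum_{i\ge1}|a_i|'$. The Hochschild and Connes differentials, and the two parts of Getzler's contraction \cite{Ge} with a reduced cochain $\phi$, are
\begin{align*}
\bee(\bfa)&=\sum\pm\,a_0|a^{(1)},\emm(a^{(2)}),a^{(3)}+\sum\pm\,\emm(a^{(3)},a_0,a^{(1)})|a^{(2)},\\
\Bee(\bfa)&=\sum\pm\,1|a^{(2)},a_0,a^{(1)},\\
\bee\{\phi\}(\bfa)&=\sum\pm\,\emm\big(a^{(3)},\phi(a^{(4)}),a^{(5)},a_0,a^{(1)}\big)|a^{(2)},\\
\Bee\{\phi\}(\bfa)&=\sum\pm\,1|a^{(2)},\phi(a^{(3)}),a^{(4)},a_0,a^{(1)}.
\end{align*}
A newly prefixed unit contributes no sign. Put $D=\bee+u\Bee$ and $\iota\{\phi\}=\bee\{\phi\}+u\Bee\{\phi\}$. The negative cyclic complex is $CC_*^-(A)=(C_*(A)[[u]],D)$, with homology $HC_*^-(A)$.

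\subsection{Mukai and higher residue pairings}

For $\bfa,\bfb\in C_*(A)$ and $c\in A$, let
\[
P(\bfa,c,\bfb)=\sum\pm\,\emm\big(a^{(3)},a_0,a^{(1)},\emm(a^{(2)},c,b^{(3)},b_0,b^{(1)}),b^{(2)}\big).
\]
With $\tr$ the ordinary trace on $A$, the Mukai pairing \cite{She} is
\begin{equation}\label{eq:muk}
\langle\bfa,\bfb\rangle_{\Muk}=-\tr\big(c\mapsto(-1)^{|c||\bfb|}P(\bfa,c,\bfb)\big).
\end{equation}
The higher residue pairing is its extension $\langle u^i\bfa,u^j\bfb\rangle_{\hres}=u^i(-u)^j\langle\bfa,\bfb\rangle_{\Muk}$.

\subsection{The u-connection and EP-structures}

Let $\emm'$ be the reduced cochain with $\emm'_n=(2-n)\emm_n$, and write $\iota_A=\iota\{\emm'\}$. In arity $n$ we have
\begin{equation}\label{eq:cocycle}
\emm\circ\emm'+\emm'\circ\emm=(3-n)\,\emm\circ\emm=0 .
\end{equation}
Let $\Gamma$ multiply chains of length $n$ by $-n$. The $u$-connection is
\begin{equation}\label{eq:nabla}
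\nabla=\nabla_{d/du}=\frac{d}{du}+\frac{\Gamma}{2u}+\frac{\iota_A}{2u^2}.
\end{equation}
Both $u^2\nabla$ and the higher residue pairing descend to $HC_*^-(A)$.

An \emph{EP-structure} is a finite free $\mathbb{Z}/2\mathbb{Z}$-graded $\Bbbk[[u]]$-module with a connection having at most a double pole, and a flat, sesquilinear, graded symmetric pairing which is non-degenerate modulo $u$. Morphisms are module maps preserving the connection and the pairing. If $A$ is smooth and weak Calabi--Yau and its Hodge-to-de Rham spectral sequence degenerates, then $HC_*^-(A)$ is an EP-structure; see \cite[Theorem A]{She} and \cite[Proposition 2.6]{AT}. On a tensor product, of modules or of complexes, we use the connection $\nabla\otimes\id+\id\otimes\nabla$ and the pairing
\[
\langle\bfa\otimes\bfb,\bfa'\otimes\bfb'\rangle=(-1)^{|\bfb||\bfa'|}\langle\bfa,\bfa'\rangle\langle\bfb,\bfb'\rangle .
\]

\subsection{Twisting and the universal cycle}

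For an odd element $x$ put $x^*=\sum_{j\ge0}x^{\otimes j}$. The twist of a cochain $\phi$ is the formal series
\[
\phi^x_n(c_1,\dots,c_n)=\phi(x^*,c_1,x^*,\dots,c_n,x^*),\qquad n\ge0 .
\]
Since $|x|'=0$, the inserted letters produce no signs, and $(\phi\circ\psi)^x=\phi^x\circ\psi^x$. In particular $\emm^x\circ\emm^x=0$.

A \emph{coefficient algebra} is a unital associative $\mathbb{Z}/2\mathbb{Z}$-graded algebra $R=\prod_{i\ge0}R_i$, complete for a weight grading with finite-dimensional pieces, with a continuous odd derivation $d$ of square zero. Let $R_\natural$ be its quotient by graded commutators, taken weight by weight. Tensor products of coefficients are completed, so that $(R\otimes S)_\natural=R_\natural\otimes S_\natural$.

For a graded space $X$ put $X_R=\prod_iX\otimes R_i$, and define $X_{R_\natural}$ likewise. We extend multilinear maps by moving the coefficients to the right, with Koszul signs, and multiplying them in order. We set $d(vr)=(-1)^{|v|}v\,dr$. Thus $d$ commutes with every even linear map so extended, and anticommutes with every odd one.

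An odd element $x\in A_R$ of positive weight is \emph{Maurer--Cartan} if $dx+\emm_0^x=0$. The operations $d+\emm_1^x,\emm_2^x,\emm_3^x,\dots$ then make $A_R$ a strictly unital $A_\infty$ algebra over $\Bbbk$, which we call $A^x$. Define
\[
\tau(v_0r_0|v_1r_1,\dots,v_nr_n)=(-1)^{\sum_{i<j}|r_i||v_j|'}\,(v_0|v_1,\dots,v_n)\,r_0\cdots r_n\ \in C_*(A)_{R_\natural},
\]
and, for a chain $\gamma=c_0|c_1,\dots,c_n$ of $A^x$,
\[
[\gamma]=[c_0,c_1,\dots,c_n]=\tau(c_0|x^*,c_1,x^*,\dots,c_n,x^*).
\]
Square brackets around chains always have this meaning; they never denote commutators.

\begin{lemma}\label{lem:insert}
(i) For $\gamma\in C_*(A^x)$ and a reduced cochain $\phi$ of $A$,
\[
(\bee+d)[\gamma]=[\bee\gamma],\qquad\Bee[\gamma]=[\Bee\gamma],\qquad\iota\{\phi\}[\gamma]=[\iota\{\phi^x\}\gamma],
\]
where the operators on the right are those of $A^x$.

(ii) Let $x'\in A_{R'}$ be a second Maurer--Cartan element. For even chains $\gamma$ of $A^x$ and $\gamma'$ of $A^{x'}$,
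\[
\langle[\gamma],[\gamma']\rangle_{\Muk}=-\tr\big(c\mapsto P^{x,x'}(\gamma,c,\gamma')\big).
\]
Here $P^{x,x'}$ is the formula for $P$ with $x^*$ inserted in all gaps to the left of $c$, and $(x')^*$ in all gaps to its right. The trace of a map $A\to A_{R\otimes R'}$ is the sum of its diagonal entries in $(R\otimes R')_\natural$.
\end{lemma}

\begin{proof}
All the formulas are built from three moves: rotating a word, applying an operation to consecutive letters, and prefixing the unit. Since coefficients are taken modulo commutators, $\tau$ commutes with each move. It also turns the letter-by-letter action of $d$ into $d$.

Next, the sum of all cuts of $x^*$ into two segments is $x^*\otimes x^*$. So inserting $x^*$ and then cutting a word gives the same terms as cutting first and then inserting $x^*$ in every gap of every segment, including its ends. The copies of $x$ which land inside an operation twist that operation. In $(\bee+d)[\gamma]$, the terms acting only on copies of $x$ insert $dx+\emm_0^x=0$. This proves (i), and (ii) up to the sign in \eqref{eq:muk}.

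For that sign, consider even terms $\bfa r$ and $\bfa'r'$. They contribute only if $|r|=|\bfa|=|\bfa'|$. Moving $r$ past $c$ and the letters of $\bfa'$ then gives $(-1)^{|c||\bfa'|}(-1)^{|r||\bfa'|}$. The first factor is the one in \eqref{eq:muk}, and the second is the Koszul sign for extending the pairing.
\end{proof}

We now choose $R$ and $x$ universally. Fix a homogeneous basis $e_0=1,e_1,\dots,e_l$ of $A$. Let $R$ be the completed free algebra on generators $\xi_i,\alpha_i$ of weight one, with $|\xi_i|=|e_i|+1$ and $|\alpha_i|=|e_i|$. Put
\[
x=\sum_ie_i\xi_i,\qquad a=\sum_ie_i\alpha_i,\qquad p=\emm'(x^*).
\]
Then $x$ is odd, while $a$ and $p$ are even. Define the derivation $d$ on generators by
\[
dx=-\emm(x^*),\qquad da=-\emm(x^*,a,x^*).
\]

\begin{lemma}\label{lem:universal}
We have $d^2=0$, the element $x$ is Maurer--Cartan, and $a$ and $p$ are closed in $A^x$. Moreover $[a]=\sum_I\bfa_Ir_I$, where the $\bfa_I$ form a basis of $C_*(A)$ and the $r_I$ are linearly independent monomials in $R_\natural$.
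\end{lemma}

\begin{proof}
By the Leibniz rule, $d^2x=-(\emm\circ\emm)(x^*)=0$ and $d^2a=-(\emm\circ\emm)(x^*,a,x^*)=0$. The definition of $d$ says that $x$ is Maurer--Cartan and that $a$ is closed. By \eqref{eq:cocycle},
\[
dp+\emm_1^x(p)=(\emm'\circ\emm+\emm\circ\emm')(x^*)=0.
\]
Finally,
\[
[a]=\sum\pm\,(e_{i_0}|e_{i_1},\dots,e_{i_n})\ \alpha_{i_0}\xi_{i_1}\cdots\xi_{i_n},\qquad i_1,\dots,i_n\ne0 .
\]
A word containing exactly one $\alpha$ has exactly one rotation beginning with that letter. Hence these monomials are independent in $R_\natural$.
\end{proof}

\section{Tensor product of A-infinity algebras}

In this section the algebras may have any dimension.

\subsection{The tree description}

Trees are planar and rooted, and each vertex has at least two inputs. We write them as bracketings of their leaves. The \emph{dimension} of a tree $U$ is $\dim U=\sum_v(\operatorname{val}(v)-2)$, where $\operatorname{val}(v)$ counts the inputs of $v$. Call a tree \emph{left} if the last input of every vertex is a leaf, and \emph{right} if the first input of every vertex is a leaf.

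A tree acts on an $A_\infty$ algebra by composing the operations at its vertices, with Koszul signs. A pair of trees with $n$ leaves acts on $A\otimes B$, again by the Koszul rule, which here reads
\[
(U\otimes W)(v_1\otimes w_1,\dots,v_n\otimes w_n)=(-1)^{\sum_{i<j}|w_i||v_j|+\dim W\sum_i|v_i|}\,U(v_1,\dots,v_n)\otimes W(w_1,\dots,w_n).
\]
The algebra $A\otimes_\infty B$ used in \cite{Az} is Amorim's model \cite[Theorem 4.1]{Am} of the tensor product of Saneblidze--Umble \cite{SU} and Markl--Shnider \cite{MS}. We need only the following parts of its definition. It is an $A_\infty$ structure on $A\otimes B$, with strict unit $1\otimes1$, of the form
\begin{equation}\label{eq:tensor}
\emm_1^\otimes=\emm_1\otimes\id+\id\otimes\emm_1,\qquad\emm_n^\otimes=\sum\varepsilon_{U,W}\,U\otimes W\quad(n\ge2).
\end{equation}
The sum runs over certain pairs of a left tree $U$ and a right tree $W$ with $\dim U+\dim W=n-2$. The pairs and the signs $\varepsilon_{U,W}$ do not depend on $A$ and $B$. The product is the usual one,
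\begin{equation}\label{eq:product}
(v\otimes w)(v'\otimes w')=(-1)^{|w||v'|}\,vv'\otimes ww' .
\end{equation}
For $n=3$ the pairs are $(12)3\otimes123$ and $123\otimes1(23)$. For $n=4$ they are
\[
\begin{array}{lll}
((12)3)4\otimes1234,\quad&(123)4\otimes1(23)4,\quad&(123)4\otimes1(234),\\[2pt]
1(23)4\otimes1(234),&(12)34\otimes12(34),&1234\otimes1(2(34)).
\end{array}
\]

A unit at a non-binary vertex gives zero. Therefore
\begin{gather}
\emm_3^\otimes\text{ vanishes if one input lies in $A\otimes1$ and another in $1\otimes B$},\label{eq:m3}\\
\emm_4^\otimes(1\otimes w,\,v\otimes1,\,c,\,c')=0=\emm_4^\otimes(c,\,c',\,1\otimes w,\,v\otimes1).\label{eq:m4}
\end{gather}
Indeed, a nonzero term in \eqref{eq:m4} would need binary vertices at leaf $1$ of $U$ and leaf $2$ of $W$, respectively at leaf $3$ of $U$ and leaf $4$ of $W$. None of the six pairs has either property.

\subsection{Compatibility with twisting}

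The free strictly unital $A_\infty$ algebra on a set of closed generators has a basis consisting of $1$ and the trees with leaves labelled by generators. We count $1$ and the generators as trees of dimension zero which are both left and right. The differential $\partial$ sends a tree $U$ to a signed sum of the distinct trees which give $U$ when one internal edge is contracted.

\begin{lemma}\label{lem:nocycle}
Let $F$ and $F'$ be two such free algebras. Let $\omega\in F\otimes F'$ be a linear combination of terms $U\otimes W$ with $U$ left, $W$ right and $\dim U+\dim W>0$. If $\partial\omega=0$, then $\omega=0$.
\end{lemma}

\begin{proof}
Suppose that the first factor of some term has a non-binary vertex. Among all terms $U\otimes W$ of $\omega$ and all non-binary vertices $v$ of $U$, choose one with $v$ as near the root as possible. Bracket the last two inputs of $v$ to obtain a tree $U'$. Its new edge is the last input of $v$, so $U'$ is not left.

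Only two contractions can turn $U'$ into a left tree. Contracting the new edge gives $U$. Contracting the edge from $v$ to its parent, if there is one, produces a non-binary vertex nearer the root, so that tree does not occur in $\omega$. Hence $U'\otimes W$ has nonzero coefficient in $\partial\omega$, a contradiction. The mirror argument applies to the second factors. As every term has a non-binary vertex, $\omega=0$.
\end{proof}

\begin{theorem}\label{thm:twist}
Let $x\in A$ and $y\in B$ be odd, and put $z=x\otimes1+1\otimes y$ and $\mu=(\emm^\otimes)^z$. Let $\nu_0=\emm_0^x\otimes1+1\otimes\emm_0^y$. For $n\ge1$ let $\nu_n$ be given by \eqref{eq:tensor}, with the operations of $A$ and $B$ replaced by $\emm^x$ and $\emm^y$. Then
\[
\mu_n=\nu_n\qquad(n\ge0),
\]
separately in each degree in $(x,y)$. For $n\ge2$ this remains true if a different pair $(x_i,y_i)$ is inserted in each of the $n+1$ gaps determined by the inputs.
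\end{theorem}

\begin{proof}
Let $\Delta=\mu-\nu$, and let $\Delta_{n,r}$ be the part of $\Delta_n$ of degree $r$ in $(x,y)$. We prove $\Delta_{n,r}=0$ for all algebras at once, by induction on $N=n+r$. For $N\le2$ this follows from the formula for $\emm_1^\otimes$ and from \eqref{eq:product}: the elements $x\otimes1$ and $1\otimes y$ anticommute, and the graded commutator with $z$ is the sum of those with $x$ and $y$ on the two factors.

Let $N\ge3$, and take homogeneous inputs $c_i=v_i\otimes w_i$. Expand $\Delta_{n,r}(c_1,\dots,c_n)$ into pairs of trees; no $\emm_1$ occurs. In $\nu$, leaves $x$ are added to the vertices of a left tree, which keeps it left. In $\mu$, some leaves carry units. Each unit either kills the term or disappears together with a binary vertex, which preserves dimension and keeps the tree left. The same holds for right trees. So $\Delta_{n,r}(c_1,\dots,c_n)$ is the value of a universal expression
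\[
\omega\in F\otimes F',
\]
where $F$ is free on $x,v_1,\dots,v_n$ and $F'$ is free on $y,w_1,\dots,w_n$. Each of its terms pairs a left tree with a right tree and has dimension $N-2>0$. By Lemma \ref{lem:nocycle}, it suffices to prove $\partial\omega=0$.

Complete $F$ by the degree in $x$, and change its differential so that $\emm_0^x=0$. That is, set $\emm_1x=-\sum_{j\ge2}\emm_j(x,\dots,x)$ and $\emm_1v_i=0$, and extend to trees by the $A_\infty$ relations. The equation $\emm_1^2=0$ need only be checked on generators, and $\emm_1^2x$ is a sum of terms $\emm_j(x,\dots,\emm_0^x,\dots,x)=0$. The new differential is $\partial$ plus terms which raise the degree in $x$. Do the same with $F'$.

For these two algebras, $\emm^x$ and $\emm^y$ are $A_\infty$ structures and $\nu$ is their tensor product. Thus $\nu_0=0$ and $\nu\circ\nu=0$. Since also $\mu\circ\mu=0$, we get
\[
\mu\circ\Delta+\Delta\circ\nu=0 .
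\]
Evaluate this on $c_1,\dots,c_n$ and take the part of degree $r$ in $(x,y)$. By induction, $\Delta_j$ raises this degree by at least $N-j$, so only $\Delta_n$ can contribute. The terms $\Delta_n(\dots,\nu_1c_i,\dots)$ do not, because $\nu_1c_i$ has positive degree. What remains is the degree $r$ part of $\mu_1\Delta_n(c_1,\dots,c_n)$, which is $\partial\omega$. Hence $\partial\omega=0$, completing the induction.

For the last assertion, note that the position of a leaf $x$ among the $v_i$, or of a leaf $y$ among the $w_i$, records the gap it came from. The expression for different pairs $(x_i,y_i)$ is therefore obtained from $\omega=0$ by relabelling leaves.
\end{proof}

In particular \eqref{eq:product}, \eqref{eq:m3} and \eqref{eq:m4} hold for the twisted operations, even with different twists in different gaps, because a twisted operation with three or more inputs still vanishes on units.

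\section{The K\"unneth maps}

From now on $A$ and $B$ are finite-dimensional and $T=A\otimes_\infty B$. We abbreviate $v\otimes1$ to $v$ and $1\otimes w$ to $w$.

\subsection{Shuffle and cyclic shuffle maps}

For words $a$ and $b$, let $\operatorname{sh}(a;b)$ be the sum of their shuffles. For chains $\bfa$ and $\bfb$, let $\operatorname{Sh}(\bfa;\bfb)$ be the sum, over all rotations of $\bfa$ and of $\bfb$, of those shuffles of the two rotated words in which $b_0$ precedes $a_0$. Both sums carry Koszul signs for shifted degrees.

\begin{definition}\label{def:kK}
The maps $k,K:C_*(A)\otimes C_*(B)\to C_*(T)$ are
\[
k(\bfa\otimes\bfb)=(-1)^{|b_0||a|'}\,a_0\otimes b_0\,|\operatorname{sh}(a;b),\qquad
K(\bfa\otimes\bfb)=(-1)^{|\bfa|+1}\,1|\operatorname{Sh}(\bfa;\bfb).
\]
We put $\kappa=k+uK$ and extend it $\Bbbk[[u]]$-linearly.
\end{definition}

The factor $(-1)^{|\bfa|+1}$ is not displayed in \cite{Az}. The chain map equation requires it already in length zero; compare the corresponding factor in \cite[Section 2.2]{Shk}. Note that $K(\bfa\otimes\bfb)=0$ if $a_0=1$ or $b_0=1$.

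Let $(R,x,a,p)$ be the data of Lemma \ref{lem:universal} for $A$, and $(S,y,b,q)$ those for $B$. The map $A_R\otimes B_S\to T_{R\otimes S}$ given by the Koszul rule respects $d$ and the operations \eqref{eq:tensor}. By Theorem \ref{thm:twist}, $z=x+y$ is Maurer--Cartan, and this map is a strict morphism
\[
A^x\otimes_\infty B^y\longrightarrow T^z .
\]
So $a,p,b,q$ are even closed elements of $T^z$, and each of $a,p$ commutes with each of $b,q$. For chains of $T^z$, the bracket $[\,\cdot\,]$ inserts $z$.

\begin{lemma}\label{lem:shuffle}
For chains $\gamma$ of $A^x$ and $\eta$ of $B^y$ we have $\kappa([\gamma]\otimes[\eta])=[\kappa(\gamma\otimes\eta)]$. In particular, for even $v\in A^x$ and $w\in B^y$,
\begin{equation}\label{eq:kappa}
\kappa([v]\otimes[w])=[vw]+u[1,w,v].
\end{equation}
\end{lemma}

\begin{proof}
Coefficients from $R$ and $S$ commute in the graded sense, so $\tau$ commutes with shuffles as well as rotations. The sign in $k$ is the Koszul sign for moving $b_0$. In $K$, moving a coefficient $r$ of $\bfa$ past the letters of $\bfb$ gives $(-1)^{|r|(|\bfb|+1)}$ in place of $(-1)^{|r||\bfb|}$, and the factor $(-1)^{|\bfa|+1}$ makes up the difference. So $\tau$ commutes with $k$ and $K$. Insertion commutes with them because $\operatorname{sh}(x^*;y^*)=z^*$ in each gap.
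\end{proof}

Put $\bfg=[a]\otimes[b]$. By Lemma \ref{lem:universal}, \emph{a linear map on $C_*(A)\otimes C_*(B)$ is determined by its value on $\bfg$.} Write $\hat\bee=\bee+d$ and $\hat D=D+d$. Since $a$ and $b$ are closed, Lemma \ref{lem:insert} gives
\begin{equation}\label{eq:Dg}
\hat D\bfg=u\big([1,a]\otimes[b]+[a]\otimes[1,b]\big).
\end{equation}

\begin{proposition}\label{prop:chain}
$\kappa$ is a chain map.
\end{proposition}

\begin{proof}
As $\kappa$ commutes with $d$, it suffices to check that $\hat D\kappa\bfg=\kappa\hat D\bfg$. By Lemmas \ref{lem:insert} and \ref{lem:shuffle},
\[
\hat D\big([ab]+u[1,b,a]\big)=u[1,ab]+u\big([b,a]-[1,ba]+[a,b]\big)=u\big([b,a]+[a,b]\big)=\kappa\hat D\bfg.\qedhere
\]
\end{proof}

\subsection{Hochschild homology}

\begin{proposition}\label{prop:hh}
$k:C_*(A)\otimes C_*(B)\to C_*(T)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Setting $u=0$ in Proposition \ref{prop:chain} shows that $k$ is a chain map. Filter both sides by length. If the unit of $A$ or $B$ is exact, then that algebra and $T$ are acyclic, and both $E^1$-pages vanish. Otherwise $H(A/\Bbbk1)=H(A)/\Bbbk1$, and likewise for $B$ and $T$. The map of $E^1$-pages is then the shuffle map
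\[
C_*(H(A))\otimes C_*(H(B))\longrightarrow C_*(H(A)\otimes H(B))
\]
for graded associative algebras. This is a quasi-isomorphism by the Eilenberg--Zilber theorem \cite[Theorem 4.2.5]{Lo}. The filtrations are exhaustive and bounded below, so $k$ is a quasi-isomorphism too.
\end{proof}

\subsection{Negative cyclic homology}

\begin{proposition}\label{prop:cyc}
If $A$ or $B$ is smooth, then $\kappa:CC_*^-(A)\otimes_{\Bbbk[[u]]}CC_*^-(B)\to CC_*^-(T)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
First replace the source by its $u$-adic completion $(C_*(A)\otimes C_*(B))[[u]]$. The cone of $\kappa$ is then complete, has no $u$-torsion, and is acyclic modulo $u$ by Proposition \ref{prop:hh}. Solving for a primitive one power of $u$ at a time shows that it is acyclic.

It remains to see that completion does not change the homology of the source. Say $A$ is smooth, so that its diagonal bimodule is built from $A\otimes A$ by shifts, cones and retracts. Hochschild homology with coefficients in $A\otimes A$ is $H(A)$, so $HH_*(A)$ is finite-dimensional. Contract $C_*(A)$ onto $HH_*(A)$ and apply the homological perturbation lemma to $u\Bee$. This gives a $\Bbbk[[u]]$-linear homotopy equivalence between $CC_*^-(A)$ and a finite free complex. The ordinary and completed tensor products with $CC_*^-(B)$ both preserve such equivalences, and they agree on finite free complexes.
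\end{proof}

\begin{proposition}\label{prop:pairing}
For all $\bfa,\bfa'\in CC^-_*(A)$ and $\bfb,\bfb'\in CC^-_*(B)$,
\[
\langle\kappa(\bfa\otimes\bfb),\kappa(\bfa'\otimes\bfb')\rangle_{\hres}=(-1)^{|\bfb||\bfa'|}\langle\bfa,\bfa'\rangle_{\hres}\langle\bfb,\bfb'\rangle_{\hres}.
\]
\end{proposition}

\begin{proof}
Take a second copy $\bfg'=[a']\otimes[b']$ of $\bfg$, with independent coefficients $R'$ and $S'$. By sesquilinearity, Lemma \ref{lem:universal} and \eqref{eq:kappa}, we must show that
\[
\big\langle[ab]+u[1,b,a],\ [a'b']+u[1,b',a']\big\rangle_{\hres}=\langle[a],[a']\rangle_{\Muk}\,\langle[b],[b']\rangle_{\Muk}.
\]
We use Lemma \ref{lem:insert}(ii). All operations below are twisted by the unprimed elements to the left of the traced variable, and by the primed ones to its right. Theorem \ref{thm:twist} applies to them, for the algebras $A_{R\otimes R'}$ and $B_{S\otimes S'}$.

In $P$, an operation which has the unit as an input must be binary. So the three pairings involving a leading unit are, up to signs, traces of the maps sending $c$ to
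\[
\mu_4(ab,c,b',a'),\qquad\mu_4(b,a,c,a'b'),\qquad 0.
\]
The third is zero because both operations would be binary, leaving no place for the other letters. The first two vanish by \eqref{eq:m4}.

For even chains of length zero, $P^{x,x'}(a,v,a')=-(-1)^{|v|}a(va')$. Hence $\langle[a],[a']\rangle_{\Muk}$ is the supertrace of $f(v)=a(va')$, and $\langle[b],[b']\rangle_{\Muk}$ is the supertrace of $g(w)=b(wb')$. Likewise $\langle[ab],[a'b']\rangle_{\Muk}$ is the supertrace of $c\mapsto(ab)(c(a'b'))$, which is $f\otimes g$ by \eqref{eq:product}. Since $f$ and $g$ are even, $\str(f\otimes g)=\str f\cdot\str g$.
\end{proof}

\begin{proposition}\label{prop:connection}
There are odd linear maps $h_0,h_1:C_*(A)\otimes C_*(B)\to C_*(T)$ such that $h=h_0+uh_1$ satisfies
\[
2u^2\big(\nabla\kappa-\kappa(\nabla\otimes\id+\id\otimes\nabla)\big)=Dh+hD .
\]
\end{proposition}

\begin{proof}
The map $k$ preserves total length and $K$ raises it by two. So $\kappa$ commutes with $2u\frac{d}{du}+\Gamma$, and by \eqref{eq:nabla} the left side is
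\[
E=\iota_T\,\kappa-\kappa(\iota_A\otimes\id+\id\otimes\iota_B).
\]

We first compute $E\bfg$. Let $\psi$ be the twist by $z$ of the cochain $\emm'$ of $T$, and put $\dot a=\emm'(x^*,a,x^*)$. Theorem \ref{thm:twist} gives $\mu_0=\emm_0^x+\emm_0^y$, $\mu_1(a)=\emm_1^x(a)$ and $\mu_2(b,a)=ab$. All of $x,y,a,b$ have weight one, so passing from $\emm$ to $\emm'$ multiplies the weight $N$ part of these expressions by $2-N$. Thus
\[
\psi_0=p+q,\qquad\psi_1(a)=\dot a,\qquad\psi_2(b,a)=0 .
\]
On a chain with leading unit, $\Bee\{\psi\}$ vanishes and the outer operation in $\bee\{\psi\}$ is binary. Lemmas \ref{lem:insert} and \ref{lem:shuffle} therefore give
\begin{align*}
\iota_T[ab]&=[(pa)b]+[a(qb)]+u[1,p+q,ab],\\
\iota_T[1,b,a]&=[p+q,b,a]-[\dot a,b],\\
\kappa(\iota_A[a]\otimes[b])&=\kappa\big(([pa]+u[1,p,a])\otimes[b]\big)=[(pa)b]+u[1,b,pa]+u[b,p,a],\\
\kappa([a]\otimes\iota_B[b])&=\kappa\big([a]\otimes([qb]+u[1,q,b])\big)=[a(qb)]+u[1,qb,a]+u[a,q,b].
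\end{align*}
Consequently
\begin{equation}\label{eq:E}
u^{-1}E\bfg=[1,p+q,ab]+[p+q,b,a]-[\dot a,b]-[1,b,pa]-[b,p,a]-[1,qb,a]-[a,q,b].
\end{equation}

Now define
\[
h_0=k\circ(\bee\{\emm'\}\otimes\Bee),\qquad h_1\bfg=[1,p,a,b]+[1,q,b,a].
\]
The last expression is linear in the coordinates of $a$ and in those of $b$. It involves no coordinate dual to a unit, since the chains and $\emm'$ are reduced. Comparing its coefficients with those of $\bfg$ therefore defines a unique linear map $h_1$, which vanishes when $a_0=1$ or $b_0=1$.

As $h$ anticommutes with $d$, it suffices to prove $E\bfg=(\hat Dh+h\hat D)\bfg$. We have $h_0\bfg=[pa,b]$, so the constant term on the right is $\hat\bee[pa,b]=[(pa)b]-[b(pa)]=0$. The coefficient of $u^2$ vanishes because $\Bee h_1\bfg=0$ and $h_1$ kills both terms of \eqref{eq:Dg}. Also $h_0$ kills the second term of \eqref{eq:Dg}. The coefficient of $u$ is thus the sum of
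\begin{align*}
\Bee[pa,b]&=[1,pa,b]-[1,b,pa],\\
\hat\bee[1,p,a,b]&=[p,a,b]-[1,pa,b]+[1,p,ab]-[b,p,a],\\
\hat\bee[1,q,b,a]&=[q,b,a]-[1,qb,a]+[1,q,ab]-[a,q,b],\\
h_0([1,a]\otimes[b])&=-k\big(([p,a]+[\dot a])\otimes[1,b]\big)=-[p,a,b]+[p,b,a]-[\dot a,b].
\end{align*}
In the middle two lines only products occur, because $a,b,p,q$ are closed and \eqref{eq:m3} holds. The first minus sign in the last line comes from moving $\Bee$ past the odd chain $[1,a]$. The four lines add up to \eqref{eq:E}.
\end{proof}

\begin{theorem}\label{thm:main}
The map $HC_*^-(A)\otimes_{\Bbbk[[u]]}HC_*^-(B)\to HC_*^-(A\otimes_\infty B)$ induced by $\kappa$ preserves the higher residue pairings and commutes with $u^2\nabla$. If $A$ and $B$ are smooth and weak Calabi--Yau, and their Hodge-to-de Rham spectral sequences degenerate, it is an isomorphism of EP-structures.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:chain}, \ref{prop:pairing} and \ref{prop:connection}. Under the further hypotheses, $HC_*^-(A)$ and $HC_*^-(B)$ are EP-structures, and in particular free over $\Bbbk[[u]]$. The K\"unneth formula for torsion-free complexes over this ring identifies their tensor product with the homology of $CC_*^-(A)\otimes_{\Bbbk[[u]]}CC_*^-(B)$. By Proposition \ref{prop:cyc} the induced map is bijective. Since it preserves the connection and the pairing, its target is an EP-structure and it is an isomorphism of EP-structures.
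\end{proof}

\end{document}
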